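\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{A short proof of the Ellis--Sudakov theorem on generating all subsets with disjoint unions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set $X$ is a \emph{$k$-generator} if each subset of $X$ is a disjoint union of at most $k$ of its members. Ellis and Sudakov determined the smallest $k$-generators for large $n$ when $k=2$ or $k$ divides $n$, confirming these cases of a conjecture of Frein, L\'ev\^eque and Seb\H{o}. We give a short, self-contained proof of both results, including the description of the extremal families. It rests on one random sampling argument, followed by elementary counting.
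\end{abstract}

\textit{Keywords:} generator, disjoint unions, stability.

\textit{2020 MSC:} 05D05.

\section{Introduction}
Throughout, $X$ is a set of size $n$ and $\cP X$ is its power set. A family $\cG\subset\cP X$ is a \emph{$k$-generator for $X$} if each $x\subset X$ is the union of at most $k$ pairwise disjoint members of $\cG$. The natural way to build one is to cut $X$ into classes $S_1,\ldots,S_k$ whose sizes differ by at most one, and to take
\[\cF_{n,k}=\bigcup_{i=1}^k\cP S_i\setminus\{\emptyset\}.\]
Such generators are called \emph{canonical}. Frein, L\'ev\^eque and Seb\H{o} \cite{fls} proposed that they are optimal.

\begin{conjecture}[Frein, L\'ev\^eque, Seb\H{o}]
\label{conj:fls}
For $k\le n$, every $k$-generator for $X$ has at least $|\cF_{n,k}|$ members. For $n>2k$, only the canonical ones attain this bound.
\end{conjecture}

The case $k=2$ is related to a question of Erd\H{o}s, in which the two sets may overlap (see \cite{fk}). The range $n\le 3k$ was treated in \cite{fls}, and Ellis \cite{ellis} obtained the lower bound $(1-o(1))k2^{n/k}$ for fixed $k$. Ellis and Sudakov \cite{es} then proved the following exact results.

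\begin{theorem}[Ellis, Sudakov]
\label{thm:2case}
For all sufficiently large $n$, every $2$-generator $\cG$ for $X$ satisfies $|\cG|\ge|\cF_{n,2}|$, with equality only if $\cG$ is canonical.
\end{theorem}

\begin{theorem}[Ellis, Sudakov]
\label{thm:kcase}
Let $k\in\mathbb{N}$. For all sufficiently large $n$ divisible by $k$, every $k$-generator $\cG$ for $X$ satisfies $|\cG|\ge|\cF_{n,k}|$, with equality only if $\cG$ is canonical.
\end{theorem}

Their proof shows that the disjointness graph of a small generator is nearly $k$-partite, deduces that the generator is nearly canonical, and ends with a perturbation argument. It uses counts of blown-up cliques and odd cycles, a stability theorem for graphs with few copies of $K_{k+1}$, Shearer's lemma and the testability of bipartiteness \cite{ak}. Odd $n$ needs a long additional analysis. Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran \cite{bal} later gave a shorter route to a related stability theorem for $k\mid n$, using supersaturation and entropy. They also proved stability for $k=2$ and odd $n$, following the method of \cite{es} and quoting its result on near-bipartiteness.

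In this paper we prove both theorems without any of these tools. We keep the three-stage plan of \cite{es}, and its idea of sorting the elements of $X$ by their frequencies in the vertex classes. The main change is Lemma \ref{lem:containers}, which places each member of the generator in a `container', so that the containers of the $k$ pieces of a typical set almost partition $X$. This gives at once a graph with no $K_{k+1}$ at all, and for $k=2$ it gives a bipartition. The analysis for odd $n$ is then reduced to one inclusion--exclusion inequality, and the perturbation argument to one weighted count.

The union bound in Lemma \ref{lem:containers} is due to Alon and Frankl \cite{af}; see \cite{hmst} for recent developments of their method. Classifying vertices by their neighbours in a random sample is a familiar device from property testing \cite{ggr}. Lemma \ref{lem:cliques} adapts to cliques F\"uredi's analysis \cite{furedi} of Erd\H{o}s's degree majorization argument. Stability for clique counts is itself known \cite{mq}.

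We now fix some notation. The case $k=1$ is trivial, so let $k\ge2$ be fixed. \emph{From now on, $\cG$ is a $k$-generator for $X$ with $|\cG|\le|\cF_{n,k}|$}, and our task is to show that $\cG$ is canonical. Put $\cG_0=\cG\cup\{\emptyset\}$ and $m=|\cG_0|$, so that
\begin{equation}
\label{eq:m}
m\le k2^{\lceil n/k\rceil}\le 2k\,2^{n/k}.
\end{equation}
For each $x\subset X$, fix one expression $x=x_1\sqcup\cdots\sqcup x_k$ as a disjoint union of members of $\cG_0$, and call $x_1,\ldots,x_k$ the \emph{parts} of $x$. A partition $Y_1,\ldots,Y_k$ of $\cG_0$ \emph{splits} $x$ if exactly one part of $x$ lies in each class. Different split sets give different $k$-tuples of pairwise disjoint sets in $Y_1\times\cdots\times Y_k$.

Asymptotic notation refers to $n\to\infty$, and all error terms are uniform in the sets and elements concerned. `Almost every $x$' means all but $o(2^n)$ of the subsets of $X$.

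\section{The case $k\mid n$ via containers}
\label{sec:kcase}

In this section we prove Theorem \ref{thm:kcase}.

\vspace{0.2cm}
\noindent
{\bf Outline of the proof:} We first construct the containers. Together with a lemma on cliques, they yield a partition of $\cG_0$ which splits almost every set. It follows that almost all members of $\cG$ belong to one canonical generator (Proposition \ref{prop:stability}). Finally, we show that this forces $\cG$ to be canonical (Proposition \ref{prop:exact}). The first and last steps do not require $k\mid n$, and will be used again in Section \ref{sec:2case}.

\begin{lemma}
\label{lem:containers}
Let $\epsilon=n^{-1/5}$. There is a map $C:\cG_0\to\cP X$ such that almost every $x$ has the following two properties:
\begin{itemize}
\item[(a)] $|C(x_i)|\ge(1/k-k\epsilon)n$ for each $i$;
\item[(b)] all but at most $(k+2)\epsilon n$ elements of $X$ lie in exactly one of the sets $C(x_1),\ldots,C(x_k)$.
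\end{itemize}
\end{lemma}

We call $C(y)$ the \emph{container} of $y$, and we call $x$ \emph{good} if it satisfies (a) and (b).

\begin{proof}
It is enough to arrange that almost every $x$ satisfies
\begin{equation}
\label{eq:containers}
|C(x_1)\cup\cdots\cup C(x_k)|\ge(1-\epsilon)n
\quad\text{and}\quad
\max_i|C(x_i)|\le(1/k+\epsilon)n.
\end{equation}
Indeed, these inequalities imply (a). They also show that at most $\epsilon n$ elements lie in none of the $C(x_i)$, and at most $(k+1)\epsilon n$ lie in more than one.

Let $\cR$ be the family of all unions of $k-1$ members of $\cG_0$, repetitions allowed. Every subset of $X$ is the union of a member of $\cG_0$ and a member of $\cR$, so
\[2^n/m\le|\cR|\le m^{k-1}.\]
Let $s=\lfloor n^{1/2}\rfloor$. Choose $r_1,\ldots,r_s\in\cR$ uniformly and independently at random, and define
\[C(y)=X\setminus\bigcup_{i:\ r_i\cap y=\emptyset}r_i.\]

Whatever the outcome, $y\subset C(y)$ for every $y$, and there are at most $2^s$ different containers. A set $x$ violating the first inequality in (\ref{eq:containers}) is therefore a subset of one of at most $2^{ks}$ sets of size less than $(1-\epsilon)n$. The number of such $x$ is at most $2^{ks+(1-\epsilon)n}=o(2^n)$.

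For the second inequality, call $y\in\cG_0$ \emph{popular} if it is disjoint from at least $\epsilon2^n/m$ members of $\cR$. If $y$ is a part of $x$, then $x\setminus y$ is a member of $\cR$ disjoint from $y$. So an unpopular $y$ is a part of fewer than $\epsilon2^n/m$ sets, and almost every $x$ has only popular parts.

Fix a popular $y$, and let $t=\lfloor n^{1/4}\rfloor$. By (\ref{eq:m}), each $r_i$ is disjoint from $y$ with probability at least $\epsilon2^n/m^k\ge\epsilon(2k)^{-k}$. The number of such $i$ is binomial with mean $\Omega(n^{3/10})$, so by Chebyshev's inequality it is at least $t$ with probability $1-o(1)$. If it is at least $t$ and $|C(y)|>(1/k+\epsilon)n$, then some $t$ of the $r_i$ lie inside a common set of size less than $(1-1/k-\epsilon)n$. Taking a union bound over this set and the $t$ indices, we see that this has probability at most
\[2^ns^t\left(\frac{2^{(1-1/k-\epsilon)n}}{|\cR|}\right)^t\le2^n\left(2ks\,2^{-\epsilon n}\right)^t=o(1),\]
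since $\epsilon nt\sim n^{21/20}$. Hence $|C(y)|>(1/k+\epsilon)n$ with probability $o(1)$. The expected number of sets $x$ violating the second inequality in (\ref{eq:containers}) is thus $o(2^n)$, and some outcome is as required.
\end{proof}

Given a partition of the vertices of a graph, call a clique \emph{transversal} if it has exactly one vertex in each class.

\begin{lemma}
\label{lem:cliques}
Let $k\ge1$, and let $\Gamma$ be a $K_{k+1}$-free graph with exactly $K$ cliques of size $k$. Then $V(\Gamma)$ has a partition into classes $Y_1,\ldots,Y_k$, possibly empty, such that the number $B$ of non-transversal $k$-cliques satisfies
\[K+B\le|Y_1|\cdots|Y_k|.\]
\end{lemma}

\begin{proof}
We use induction on $k$. The statement is trivial if $k=1$ or $\Gamma$ has no vertices. Otherwise, let $v$ be a vertex lying in the greatest number, $K'$ say, of $k$-cliques. Its neighbourhood $W$ is $K_k$-free and contains exactly $K'$ cliques of size $k-1$. By induction, $W$ has a partition $Y_2,\ldots,Y_k$ with $K'+B'\le|Y_2|\cdots|Y_k|$, where $B'$ counts the non-transversal $(k-1)$-cliques in $W$.

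Put $Y_1=V(\Gamma)\setminus W$. Every $k$-clique meets $Y_1$. If $B_1$ of them meet it more than once, then counting incidences between $k$-cliques and vertices of $Y_1$ gives $K+B_1\le|Y_1|K'$. Every other non-transversal $k$-clique consists of a vertex of $Y_1$ and a non-transversal $(k-1)$-clique in $W$, so $B-B_1\le|Y_1|B'$. Adding these two inequalities proves the lemma.
\end{proof}

We can now prove the stability result.

\begin{proposition}
\label{prop:stability}
If $k\mid n$, then $X$ has a partition into classes $S_1,\ldots,S_k$ of size $n/k$ such that only $o(2^{n/k})$ members of $\cG$ lie outside $\bigcup_i\cP S_i$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:containers}, the containers of any two parts of a good set have size at least $n/k-o(n)$ and share only $o(n)$ elements. In particular, the parts of a good set are distinct. Define a graph $\Gamma$ on $\cG_0$ by joining two sets if they are parts of the same good set. Then $\Gamma$ is $K_{k+1}$-free, since the containers of a $(k+1)$-clique would cover at least $(k+1)n/k-o(n)>n$ elements.

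Different good sets give different $k$-cliques of $\Gamma$. Apply Lemma \ref{lem:cliques}. As $m\le k2^{n/k}$, the AM/GM inequality gives
\[(1-o(1))2^n+B\le K+B\le|Y_1|\cdots|Y_k|\le(m/k)^k\le2^n.\]
So $B=o(2^n)$, and almost every $x$ is split. It follows that only $o(2^n)$ tuples in $Y_1\times\cdots\times Y_k$ fail to be pairwise disjoint. Moreover, we have asymptotic equality in AM/GM, so $|Y_i|=(1+o(1))2^{n/k}$ for each $i$.

For each $j\in X$, choose a class $Y_i$ with the greatest number $d_j$ of members containing $j$, and put $j$ in $S_i$. Counting the split sets containing $j$ gives
\[(\tfrac12-o(1))2^n\le kd_j(1+o(1))2^{n-n/k},\]
so $d_j=\Omega(2^{n/k})$. Any $y\in Y_i\setminus\cP S_i$ contains an element of some $S_h$ with $h\ne i$, and so meets $\Omega(2^{n/k})$ members of $Y_h$. It therefore occurs in $\Omega(2^{n-n/k})$ tuples which are not pairwise disjoint. Hence $|Y_i\setminus\cP S_i|=o(2^{n/k})$.

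Finally, $2^{|S_i|}\ge|Y_i\cap\cP S_i|=(1-o(1))2^{n/k}$. For large $n$ this forces $|S_i|\ge n/k$ for every $i$, and so $|S_i|=n/k$.
\end{proof}

It remains to remove the error term. Here $n$ need not be divisible by $k$.

\begin{proposition}
\label{prop:exact}
Let $S_1,\ldots,S_k$ be a partition of $X$ into classes whose sizes differ by at most one. If only $o(2^{n/k})$ members of $\cG$ lie outside $\bigcup_i\cP S_i$, then $\cG=\bigcup_i\cP S_i\setminus\{\emptyset\}$ for large $n$.
\end{proposition}

\begin{proof}
Let $\cE=\cG\setminus\bigcup_i\cP S_i$ be the family of extra sets, and let $\cF_i=\cP S_i\setminus\cG_0$ be the family of missing subsets of $S_i$. Put $M=\sum_i|\cF_i|$. Since $|\cG|\le|\cF_{n,k}|$, we have $|\cE|\le M$, and it suffices to show that $M=0$.

Fix $i$. Each of the $|\cF_i|2^{n-|S_i|}$ sets $x$ with $x\cap S_i\in\cF_i$ is of at least one of the following types.
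\begin{enumerate}
\item \emph{At least two parts of $x$ lie in $\cE$.} The number of such $x$ is at most $|\cE|^2m^{k-2}=o(1)|\cE|2^{n-|S_i|}$.
\item \emph{At most one part lies in $\cE$, and some $S_h$ with $h\ne i$ contains no non-empty part.} Every part meeting $S_h$ then lies in $\cE$, so there are at most $|\cE|+1=o(2^{|S_h|})$ possibilities for $x\cap S_h$. The number of such $x$ is $o(1)|\cF_i|2^{n-|S_i|}$.
\item \emph{Every $S_h$ with $h\ne i$ contains a non-empty part.} This accounts for $k-1$ parts. The remaining part $y$ satisfies $y\cap S_i=x\cap S_i\in\cF_i$, so $y\in\cE$. A given $y$ arises from at most $2^{n-|S_i|-|y\setminus S_i|}$ sets $x$.
\end{enumerate}
Dividing by $2^{n-|S_i|}$ and summing over $i$, we obtain
\[M\le o(1)M+\sum_{y\in\cE}\ \sum_{i:\ y\cap S_i\in\cF_i}2^{-|y\setminus S_i|}.\]

Each inner sum is at most $1/2$. This is clear if it has at most one term, because $y\not\subset S_i$. Suppose it has $p\ge2$ terms. A generator contains every singleton, so all missing sets have size at least $2$. Hence $|y\setminus S_i|\ge2(p-1)$ in each term, and the sum is at most $p4^{1-p}\le1/2$.

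Therefore $M\le o(1)M+|\cE|/2\le(\frac12+o(1))M$, and $M=0$.
\end{proof}

Propositions \ref{prop:stability} and \ref{prop:exact} together prove Theorem \ref{thm:kcase}.

\section{The case $k=2$ via inclusion--exclusion}
\label{sec:2case}

Theorem \ref{thm:kcase} covers even $n$, so only odd $n$ remains. The difficulty is that a positive proportion of the pairs between the two classes might now intersect.

\begin{proof}[Proof of Theorem \ref{thm:2case} for odd $n$]
Let $n=2l+1$ and $N=2^l$, so that $2^n=2N^2$ and $m\le3N$. Averaging Lemma \ref{lem:containers}(b) over the elements of $X$, we find an element $j_0$ which, for almost every $x$, lies in exactly one of $C(x_1)$ and $C(x_2)$. Thus
\[Y=\{y\in\cG_0:\ j_0\in C(y)\},\qquad Z=\cG_0\setminus Y\]
is a partition which splits almost every $x$.

Write $|Y|=aN$ and $|Z|=bN$. Let $wN^2$ be the number of pairs in $Y\times Z$ which intersect. At least $(2-o(1))N^2$ pairs are disjoint, so
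\begin{equation}
\label{eq:ab}
a+b\le3\qquad\text{and}\qquad0\le w\le ab-2+o(1).
\end{equation}
In particular, $a,b\ge1-o(1)$ and $w\le1/4+o(1)$.

\begin{claim}
Every $j\in X$ lies in at least $(\frac12-o(1))N$ members of $Y$, or in at least $(\frac12-o(1))N$ members of $Z$.
\end{claim}

\begin{proof}
Suppose $j$ lies in $uN$ members of $Y$ and in $vN$ members of $Z$. By symmetry we may assume that $u\le v$, and we are done unless $v\le1/2$. In that case $b-2v\ge-o(1)$, so counting the split sets containing $j$ gives
\[1-o(1)\le u(b-v)+v(a-u)=va+u(b-2v)\le3v-2v^2+o(1).\]
Hence $(1-v)(1-2v)\le o(1)$, and $v\ge1/2-o(1)$.
\end{proof}

Let $S$ be the set of elements lying in more members of $Y$ than of $Z$, and let $T=X\setminus S$. Define
\[\cE_Y=Y\setminus\cP S,\qquad\cE_Z=Z\setminus\cP T,\qquad|\cE_Y|=eN,\qquad|\cE_Z|=fN.\]
By Claim 1, each member of $\cE_Y$ meets at least $(\frac12-o(1))N$ members of $Z$, and each member of $\cE_Z$ meets at least $(\frac12-o(1))N$ members of $Y$. Hence
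\begin{equation}
\label{eq:ef}
e,f\le2w+o(1)\le\tfrac12+o(1).
\end{equation}

\begin{claim}
$\{|S|,|T|\}=\{l,l+1\}$.
\end{claim}

\begin{proof}
By (\ref{eq:ab}) and (\ref{eq:ef}),
\[\frac{2^{|S|}}{N}\ge a-e\ge a-2\big(a(3-a)-2\big)-o(1)=2\left(a-\tfrac54\right)^2+\tfrac78-o(1)>\tfrac12.\]
So $|S|\ge l$, and in the same way $|T|\ge l$.
\end{proof}

Without loss of generality, $|S|=l$ and $|T|=l+1$.

\begin{claim}
$e,f=o(1)$.
\end{claim}

\begin{proof}
Put $c=2-b$. Then (\ref{eq:ab}) gives $w\le(1+c)(2-c)-2+o(1)=c-c^2+o(1)$.

Consider the sets $x$ such that
\[x\cap T\notin\{z\cap T:\ z\in Z\}\qquad\text{and}\qquad x\cap S\notin\{y\cap S:\ y\in\cE_Y\}.\]
There are at least $cN$ choices for $x\cap T$ and at least $(1-e)N>0$ choices for $x\cap S$, so there are at least $c(1-e)N^2$ such sets. All but $o(N^2)$ of them are split, say $x=y\sqcup z$ with $y\in Y$ and $z\in Z$. The first condition on $x$ rules out $y\subset S$, so $y\in\cE_Y$. The second then rules out $z\subset T$, so $z\in\cE_Z$. Consequently, at most $(ef-c(1-e)+o(1))N^2$ pairs in $\cE_Y\times\cE_Z$ intersect.

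On the other hand, at least $(e/2-o(1))N^2$ pairs in $\cE_Y\times Z$ intersect, as do at least $(f/2-o(1))N^2$ pairs in $Y\times\cE_Z$. By inclusion--exclusion,
\[\frac e2+\frac f2-ef+c(1-e)-o(1)\le w\le c-c^2+o(1).\]
Rearranging,
\[\frac e2+f\left(\frac12-e\right)\le c(e-c)+o(1)\le\frac{e^2}{4}+o(1).\]
Since $e\le1/2+o(1)$, this forces $e=o(1)$, and then $f=o(1)$.
\end{proof}

Thus only $o(2^{n/2})$ members of $\cG$ lie outside $\cP S\cup\cP T$. By Proposition \ref{prop:exact}, $\cG$ is canonical.
\end{proof}

\section{Conclusion}
Our argument does not settle Conjecture \ref{conj:fls} when $k\ge3$ and $k\nmid n$. Lemma \ref{lem:containers} and Proposition \ref{prop:exact} apply to all large $n$, so what is missing is an analogue of Proposition \ref{prop:stability}. For $k=2$, one element of $X$ was enough to read off a bipartition from the containers. For larger $k$, a typical element only picks out one of the $k$ parts of a typical set. Some further use of the hypotheses seems necessary: an example in \cite[Section 4]{es} shows that a family of order $2^{n/3}$ can have a disjointness graph which is far from tripartite.

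\end{document}
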